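\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{bridgetheorem*}{The Bridge Theorem}

\def\M{\overline{M}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}

\begin{document}

\begin{center}
\textbf{Boundary strata of bounded dimension decide ampleness on $\M_{g,n}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
\textit{Abstract} The $F$-conjecture predicted that the one-dimensional boundary strata of $\M_{g,n}$, the $F$-curves, decide which divisors are ample. Alexeev has disproved it. Here a replacement is proved for all $g$ and $n$. If the degrees of a divisor on the $F$-curves lie between $1$ and $R$, then it is ample if and only if it is ample on the boundary strata of dimension at most $CR^8$, where $C$ is an absolute constant (cf. Theorem \ref{main}). The main step shows that Fulton's conjecture on effective boundaries holds for such divisors on $\M_{0,n}$ once $n>CR^8$ (cf. Theorem \ref{key}). As an application, for each $\epsilon>0$ a single finite list of curves determines the nef cones and the cones of curves of all the spaces $\M_{g,n}$ up to an error $\epsilon$ (cf. Corollaries \ref{list} and \ref{mori}).

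\section{\textbf{Introduction}}

Every morphism from the moduli space $\M_{g,n}$ of stable pointed curves to a projective variety is given by a nef divisor. A basic problem is therefore to recognize nef and ample divisors from their coefficients. One would like a test whose form does not change as $g$ and $n$ grow.

For a long time the candidate was the $F$-conjecture. An $F$-curve is a one-dimensional stratum in the stratification of $\M_{g,n}$ by topological type, and an $F$-divisor is a divisor with nonnegative degree on all $F$-curves. The conjecture said that all $F$-divisors are nef. Gibney \cite{Gi} verified it on $\M_g$ for $g\le 24$. She pulled divisors back along the boundary restrictions $\M_{0,m}\to\M_{g,n}$, which attach fixed curves at the marked points, and wrote the results in terms of the canonical class and boundary classes. Alexeev \cite{Al1}, \cite{Al2} has now shown that the conjecture fails in every characteristic.

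In this paper it is shown that the $F$-curves nevertheless control how much more has to be checked.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $D$ be a divisor on $\M_{g,n}$ whose degrees on the $F$-curves lie in the interval $[1,R]$. Then $D$ is nef (respectively ample) if and only if its pullback along every boundary restriction $\M_{0,m}\to \M_{g,n}$ with
$$m\le CR^8$$
is nef (respectively ample).
\end{theorem}

The bound is independent of $g$, of $n$ and of the characteristic, which is assumed to be different from $2$ if $g>0$. After scaling, every ample divisor satisfies the hypothesis for some $R$. On $\M_g$ the bound improves to $m<2R$ (cf. Theorem \ref{unpointed}).

The theorem comes from a statement in genus zero. Fulton's conjecture asserts that every $F$-divisor on $\M_{0,n}$ is equivalent to an effective sum of boundary classes. It is false for all $n\ge 12$ \cite{Pi}. However, when measured against the ample class $\kappa$, its failure tends to zero as $n$ grows.

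\begin{theorem}\label{key}
There is an absolute constant $c$ with the following property. If $n\ge4$ and $D$ is a divisor on $\M_{0,n}$ whose degrees on the $F$-curves lie in $[0,1]$, then
$$D+c\,n^{-1/8}\kappa$$
is equivalent to an effective sum of boundary classes.
\end{theorem}

Several numerical criteria follow. For each $\epsilon>0$, finitely many further types of curves can be added to the $F$-curves so that the conjecture becomes true up to $\epsilon$, simultaneously for all $g$ and $n$ (cf. Corollary \ref{list}). The nef cone of $\M_g$ is described to any fixed accuracy by a number of linear inequalities that is polynomial in $g$ (cf. Corollary \ref{poly}). For line bundles of bounded degree on the $F$-curves, there are only finitely many obstructions to ampleness (cf. Corollary \ref{integral}).

These results fall short of an explicit description of the nef cone. The constants $C$ and $c$ are large, and the finite lists are obtained by finiteness and compactness arguments and are not exhibited.

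\bigskip
\noindent
\textit{Previous Results: \ \ }
Gibney, Keel and Morrison \cite{GKM} reduced the description of the nef cone to genus zero. The $F$-conjecture holds on $\M_{0,n}$ for $n\le 7$ by Keel and McKernan \cite{KM}, and for $n=8$ by Fedorchuk and Mellit \cite{FM}. On $\M_g$, the range $g\le24$ of \cite{Gi} was extended to $g\le 35$ in \cite{Fe}, to $g\le44$ in \cite{FM}, and to $g\le80$ by Fedorchuk, as reported in \cite{Al1}. The reduction used in \cite{Fe} and \cite{FM} involves restrictions with about $\sqrt{2g}$ points, a number that grows with the genus.

The closest predecessor of Theorem \ref{main} is a criterion in \cite[Section 5]{Gi}: an $F$-divisor on $\M_g$ is nef if its coefficients $b_i$, $i\ge1$, are within a factor $2$ of each other. The method of proving nefness by writing boundary restrictions as effective boundaries, and the averaging of the $\psi$ classes, come from \cite{FG}, \cite{Gi} and \cite{Fe}. The Gaussian argument in Lemma \ref{stability} follows the work of Brudnyi and Kalton \cite{BK} on approximation by quadratic polynomials.

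\section{Definitions and Notation}

The ground field is algebraically closed, of characteristic different from $2$ when $g>0$. Divisors are numerical classes with real coefficients on the moduli stack. The class $\kappa=12\lambda-\delta+\sum_i\psi_i$ is ample \cite{Co}. The formulas in this section are standard (cf. \cite{AC}, \cite{GKM}, \cite{Gi}).

\subsection{Divisors in genus zero}
Let $V$ be a set of $n\ge 4$ labels. A \emph{coefficient function} is a real function $b$ on the subsets of $V$ with $b(S)=b(S^c)$ and $b(\emptyset)=0$. Write $b(i)$ for $b(\{i\})$. Every divisor on $\M_{0,n}$ has the form
$$D_b=\sum_{i\in V}b(i)\psi_i-\sum b(S)\delta_S ,$$
where the second sum contains each boundary divisor $\delta_S=\delta_{S^c}$ once. Put $\psi=\sum_i\psi_i$. The class $\kappa$ is given by the function equal to $1$ on all proper nonempty subsets. For distinct labels $i,j,r$ one has
\begin{equation}\label{relations}
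\psi_r=\sum_{i,j\in S,\ r\notin S}\delta_S,\qquad\qquad
\psi_i+\psi_r=\sum_{i\in S,\ r\notin S}\delta_S .
\end{equation}
A \emph{cut function} is a function $q(S)=\sum_{i\in S,\,j\notin S}w_{ij}$ with real weights $w_{ij}=w_{ji}$. By the second relation, $D_q=0$.

The notation $D\succeq D'$ means that $D-D'$ is equivalent to an effective sum of boundary classes.

\subsection{$F$-curves}
The class of an $F$-curve in $\M_{0,n}$ is given by a partition of $V$ into four nonempty sets. If $A,A',U$ are three of them, then the degree of $D_b$ on the curve is
\begin{multline*}
F(A,A',U)=b(A)+b(A')+b(U)+b(A\cup A'\cup U)\\
-b(A\cup A')-b(A\cup U)-b(A'\cup U).
\end{multline*}
This expression makes sense for any three disjoint sets, and it vanishes if one of the four parts is empty. The class $\kappa$ has degree $1$ on every $F$-curve. The $F$-curves span $N_1(\M_{0,n})$ \cite{Ke}. It is convenient to put
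$$I(A,A'\mid U)=b(U\cup A\cup A')-b(U\cup A)-b(U\cup A')+b(U)$$
and $I(A,A')=I(A,A'\mid\emptyset)$. Then
\begin{equation}\label{two}
\begin{aligned}
F(A,A',U)&=I(A,A'\mid U)-I(A,A')\\
&=I(A,A'\cup U)-I(A,A')-I(A,U).
\end{aligned}
\end{equation}

\subsection{Boundary Restrictions}
Let $f:\M_{0,g+n}\to\M_{g,n}$ attach a fixed pointed curve of genus $1$ at each of $g$ of the marked points. It is assumed from now on that $g+n\ge4$. Otherwise $F$-divisors are nef by the Bridge Theorem below, and there is nothing to prove.

\begin{definition}
A partition $V_1,\dots,V_m$ of the $g+n$ labels into $m\ge4$ nonempty sets gives a morphism $\M_{0,m}\to\M_{0,g+n}$. It attaches at the $j$-th point a fixed rational curve carrying the labels in $V_j$, or attaches nothing if $|V_j|=1$. Its composition $v:\M_{0,m}\to\M_{g,n}$ with $f$ is called a \textbf{boundary restriction with $m$ points}.
\end{definition}

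If $f^*D=D_b$, then $v^*D$ has coefficient function $T\mapsto b(\bigcup_{j\in T}V_j)$. In particular $v^*\kappa=\kappa$. Denote by $\mu(D)$ and $\|D\|$ the smallest and the largest degree of $f^*D$ on an $F$-curve of $\M_{0,g+n}$. These are among the degrees of $D$ on the $F$-curves of $\M_{g,n}$. For every $v$, the degrees of $v^*D$ on $F$-curves lie between $\mu(D)$ and $\|D\|$.

\subsection{The big average}
Put $s=|S|$ and $t=n-s$. Averaging the first relation in \eqref{relations} gives the big average of \cite{FG}, \cite{Gi}:
\begin{equation}\label{big}
\psi_i=\sum_{S\ni i}\frac{t(t-1)}{(n-1)(n-2)}\,\delta_S .
\end{equation}
Hence
\begin{equation}\label{kappa}
\psi=\sum\frac{st}{n-1}\,\delta_S,\qquad\qquad \kappa=\sum\frac{(s-1)(t-1)}{n-1}\,\delta_S .
\end{equation}
Since $s,t\ge2$, it follows that $4\kappa\succeq\psi\succeq0$.

\section{Reduction to a Bounded Number of Points}

In this section Theorem \ref{main} is deduced from Theorem \ref{key}, whose proof is in Section 4. The deduction uses two known results.

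\begin{bridgetheorem*}(\cite[Theorem 0.3]{GKM})
An $F$-divisor $D$ on $\M_{g,n}$ is nef if and only if $f^*D$ is nef.
\end{bridgetheorem*}

\begin{lemma}[cf. \cite{FG}, \cite{Gi}, \cite{Fe}]\label{descent}
Let $D$ be an $F$-divisor on $\M_{g,n}$. Suppose that for every boundary restriction $v$, either $v^*D$ is nef or $v^*D\succeq0$. Then $D$ is nef.
\end{lemma}

\begin{proof}
Let $Z\subset\M_{0,g+n}$ be an irreducible curve. The smallest closed stratum containing $Z$ is a product $\prod_a\M_{0,m_a}$, and $Z$ meets its interior. The restriction of $f^*D$ to this product is a sum of classes pulled back from the factors with $m_a\ge4$, each of the form $v_a^*D$. The projection of $Z$ to a factor is either a point or a curve not contained in the boundary. So under either hypothesis, $v_a^*D$ contributes a nonnegative amount to $f^*D\cdot Z$. Thus $f^*D$ is nef, and the Bridge Theorem applies.
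\end{proof}

\begin{proof}(of Theorem \ref{main})
It will only be used that $D$ is positive on all $F$-curves and that $1\le\mu(D)\le\|D\|\le R$. The conditions are necessary because boundary restrictions are finite morphisms.

Put $C=(2c)^8$, and let $v$ be a boundary restriction with $m>CR^8$ points. The degrees of $v^*D-\kappa$ on $F$-curves lie in $[0,R]$. Theorem \ref{key} gives
\begin{equation}\label{half}
v^*D\succeq(1-cRm^{-1/8})\kappa\succeq\tfrac12\kappa .
\end{equation}
If the restrictions with at most $CR^8$ points are nef, then $D$ is nef by Lemma \ref{descent}.

Suppose that these finitely many restrictions are ample. For small $\tau\in(0,\frac12)$, the class $D-\tau\kappa$ is an $F$-divisor whose restrictions with at most $CR^8$ points are nef. Its other restrictions are $\succeq0$ by \eqref{half}. So $D-\tau\kappa$ is nef, and $D$ is ample.
\end{proof}

There is also a version that allows degree zero on some $F$-curves.

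\begin{theorem}\label{approx}
Let $D$ be an $F$-divisor on $\M_{g,n}$ whose boundary restrictions with at most $k$ points are nef. Then $D+ck^{-1/8}\|D\|\kappa$ is nef.
\end{theorem}

\begin{proof}
This class is an $F$-divisor. Its restrictions with at most $k$ points are nef, and the others are $\succeq0$ by Theorem \ref{key}. Apply Lemma \ref{descent}.
\end{proof}

\section{Writing a Divisor in Terms of Boundary Classes}

The proof of Theorem \ref{key} has three steps. First, a coefficient function is found whose values are of size at most a constant times $(\log n)^2$. Next, the $F$-inequalities are used to show that this function is almost subadditive, except on sets containing one of a few exceptional pairs of labels. Finally, by \eqref{relations}, all the sets that contain a given pair and omit a label $r$ are accounted for by the single class $\psi_r$.

\subsection{Bounding the coefficients}

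\begin{lemma}\label{stability}
Let $D$ be a divisor on $\M_{0,n}$ whose degrees on the $F$-curves lie in $[0,1]$. Then $D=D_b$ for a coefficient function $b$ with
$$|b(S)|\le 1216\,\log(2n)\,\lceil 2\log_2n\rceil\qquad\text{for all }S.$$
\end{lemma}

\begin{proof}
Start with any coefficient function $b$ for $D$. It has to be approximated by a cut function. Identify a subset $S$ with the vector in $\{\pm1\}^V$ that equals $1$ exactly on $S$. Let $\varphi$ be the multi-affine function on the cube $[-1,1]^V$ that agrees with $b$ on the vertices. Thus $\varphi(x)$ is the expected value of $b$ at a random vertex with independent coordinates and mean $x$. The function $\varphi$ is even. Write $|x|$ for the maximum norm on $\RR^V$.

\medskip
\noindent\textit{Step 1: third differences at the vertices.}
Let $\tau_A$ be the operator on functions that changes the signs of the coordinates in $A$. The claim is that for disjoint sets $A_1,A_2,A_3$ and any vertex $u$,
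\begin{equation}\label{third}
\big|(\tau_{A_1}-1)(\tau_{A_2}-1)(\tau_{A_3}-1)\varphi(u)\big|\le8 .
\end{equation}
Suppose first that $u$ is constant on each $A_j$. Let $U$ be the set of labels outside the $A_j$ at which $u=1$. By \eqref{two}, the third difference is, up to sign,
$$I(A_1,A_2\mid U\cup A_3)-I(A_1,A_2\mid U)=F(A_1,A_2,U\cup A_3)-F(A_1,A_2,U).$$
This lies in $[-1,1]$. In general, split each $A_j$ as $A_j^+\cup A_j^-$ according to the sign of $u$. The identity $\tau_{A}-1=(\tau_{A^+}-1)\tau_{A^-}+(\tau_{A^-}-1)$ expresses the third difference as a sum of eight of the special kind. This proves \eqref{third}.

\medskip
\noindent\textit{Step 2: a parallelogram inequality.}
Suppose that the eight points $z+\sum_{j=1}^3\epsilon_jh_j$, with $\epsilon_j=\pm1$, lie in the cube. Then $|z_i|+\sum_j|h_{j,i}|\le1$ for each label $i$. Independently for each $i$, choose a random function of $(\epsilon_1,\epsilon_2,\epsilon_3)$ as follows. With probability $|h_{j,i}|$ it is $\operatorname{sign}(h_{j,i})\epsilon_j$. Otherwise it is one of the constants $+1$ and $-1$, with probabilities whose difference is $z_i$. Its mean is then $z_i+\sum_j\epsilon_jh_{j,i}$.

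It follows that the alternating sum of $\varphi$ over the eight points is an average of third differences as in \eqref{third}. So it has absolute value at most $8$. Take $z=h_1=x/2$ and $h_2=h_3=y/2$, and put $\varphi_0=\varphi-\varphi(0)$. Since $\varphi$ is even, one obtains
\begin{equation}\label{par}
|\varphi_0(x+y)+\varphi_0(x-y)-2\varphi_0(x)-2\varphi_0(y)|\le8\qquad\text{if }|x|+|y|\le1 .
\end{equation}

\medskip
\noindent\textit{Step 3: homogeneity.}
Fix $x$ with $|x|=1$, and put $h(t)=\varphi_0(tx)-t^2\varphi_0(x)$ for $0\le t\le1$. Then $h(0)=h(1)=0$. Let $H=\max|h|$. For $t\le\frac12$, applying \eqref{par} to $tx$ and $tx$ gives $|h(t)|\le H/4+2$. For $t>\frac12$, applying it to $tx$ and $(1-t)x$ gives
$$2|h(t)|\le|h(2t-1)|+2|h(1-t)|+8\le\tfrac32H+12 .$$
Hence $H\le24$.

Define $G$ on $\RR^V$ by $G(0)=0$ and $G(x)=|x|^2\varphi_0(x/|x|)$. Then $G(tx)=t^2G(x)$ for all real $t$. Moreover $G=\varphi_0$ at the vertices, and $|G-\varphi_0|\le24$ on the cube. So $G$ satisfies \eqref{par} with $8+6\cdot24=152$ in place of $8$. By homogeneity, for all $x,y\in\RR^V$,
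$$|G(x+y)+G(x-y)-2G(x)-2G(y)|\le304\,(|x|^2+|y|^2).$$
Therefore, if $X$ and $Y$ are independent centered Gaussian vectors,
\begin{equation}\label{gauss}
|\EE G(X+Y)-\EE G(X)-\EE G(Y)|\le152\,(\EE|X|^2+\EE|Y|^2).
\end{equation}

\medskip
\noindent\textit{Step 4: duality.}
The quadratic forms restrict to a space of functions on $\{\pm1\}^V$ of dimension $\binom n2+1$. Let $L$ be the uniform distance from $\varphi_0$ to this space. By linear programming duality there are vertices $u_a$ and real numbers $c_a$, at most $\binom n2+2\le n^2$ of them, such that
$$L=\sum_ac_aG(u_a),\qquad \sum_a|c_a|\le1,\qquad\sum_ac_a\,u_a\otimes u_a=0 .$$
Let $\gamma_a$ be independent standard normal variables. For a set $T$ of indices put
$$X_T=\sum_{a\in T}\gamma_a\sqrt{|c_a|}\,u_a,\qquad c(T)=\sum_{a\in T}|c_a| .$$
Each coordinate of $X_T$ is normal with variance $c(T)$. Since $\EE e^{\gamma_a^2/4}=\sqrt2$, Jensen's inequality gives $\EE|X_T|^2\le4\log(2n)\,c(T)$.

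Halve $T$ repeatedly until only singletons remain. This takes at most $\lceil2\log_2n\rceil$ rounds. By \eqref{gauss}, the errors in one round add up to at most $608\log(2n)\,c(T)$. Also $\EE G(X_{\{a\}})=|c_a|G(u_a)$. Thus
$$\Big|\EE G(X_T)-\sum_{a\in T}|c_a|G(u_a)\Big|\le608\,\log(2n)\,\lceil2\log_2n\rceil\,c(T).$$
Apply this to the sets $T_+$ and $T_-$ of indices with $c_a>0$ and with $c_a<0$. The vectors $X_{T_+}$ and $X_{T_-}$ have the same covariance, hence the same distribution. Subtracting gives $L\le608\log(2n)\lceil2\log_2n\rceil$.

On the vertices, a quadratic form is a constant plus a cut function. So there are a cut function $q$ and a constant $q_0$ with $|b-q-q_0|\le L$. Evaluating at $\emptyset$ gives $|q_0|\le L$. The coefficient function $b-q$ represents $D$ and is bounded by $2L$.
\end{proof}

\subsection{Exceptional pairs}
For a coefficient function $b$, put
$$e(S)=b(S)-\sum_{i\in S}b(i).$$

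\begin{lemma}\label{pairs}
Suppose that $D_b$ is an $F$-divisor and that $|b|\le B$, where $B>0$. Let $\ell\ge1$ be an integer and put $\eta=B/\ell$. Then there is a set $P$ of at most $500\,\ell^6$ pairs of labels such that
$$e(S)\le4\eta|S|+6B\,p(S)\qquad\text{for all }S\subset V,$$
where $p(S)$ is the number of pairs of $P$ contained in $S$.
\end{lemma}

\begin{proof}
For $i\notin T$ one has
\begin{equation}\label{step}
e(T\cup\{i\})-e(T)=I(\{i\},T)\le3B .
\end{equation}
By \eqref{two}, $I(\{i\},T)\le I(\{i\},T\mid U)$ whenever $U$ is disjoint from $T\cup\{i\}$. Adding the elements of $S$ one at a time gives, for every $U$ disjoint from $S$,
\begin{equation}\label{shift}
e(S)\le\big(b(U\cup S)-b(U)\big)-\sum_{i\in S}\big(b(U\cup\{i\})-b(U)\big).
\end{equation}

\medskip
\noindent\textit{Step 1: few bad sets are disjoint.}
Call $S$ \emph{bad} if $|S|\le\ell$ and $e(S)>\eta|S|$. A bad set has at least two elements. Let $S_1,\dots,S_N$ be disjoint bad sets. Independently for each $a$, choose $U_a\subset S_a$ by one of three equally likely rules: take the empty set, take all of $S_a$, or take a uniformly random singleton. Let $\xi_a$ record which rule was used.

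Put $Y=b(\bigcup_aU_a)$ and $Y_a=\EE(Y\mid\xi_a)-\EE Y$. The $Y_a$ are the projections of $Y$ to mutually orthogonal subspaces, so $\sum_a\EE Y_a^2\le B^2$. For some $a$, therefore, all three values of $Y_a$ have absolute value at most $B\sqrt{3/N}$.

Apply \eqref{shift} with $S=S_a$ and $U=\bigcup_{a'\ne a}U_{a'}$, and take expectations. The first term on the right becomes a difference of two values of $Y_a$. The sum becomes $|S_a|$ times such a difference. Hence
$$\eta|S_a|<e(S_a)\le2(|S_a|+1)B\sqrt{3/N}\le3|S_a|B\sqrt{3/N},$$
and so $N<27\ell^2$. Let $J_0$ be the union of a maximal family of disjoint bad sets. Then $|J_0|\le27\ell^3$, and every bad set meets $J_0$.

Fewer than $\ell$ labels outside $J_0$ satisfy $b(i)<-2\eta$. Indeed, a set $S$ of $\ell$ such labels would not be bad, and so would have $b(S)<\eta\ell-2\eta\ell=-B$. Adjoin these labels to $J_0$, and call the result $J$. Then $|J|\le28\ell^3$.

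\medskip
\noindent\textit{Step 2: the set $P$.}
Fix $i\in J$. By \eqref{two}, the function $T\mapsto I(\{i\},T)$ is superadditive on disjoint sets not containing $i$. It is at most $3B$, so it exceeds $\eta$ on at most $3\ell$ disjoint sets. Take a maximal disjoint family of sets $T\subset V\setminus J$ with $|T|\le\ell$ and $I(\{i\},T)>\eta$. Its union $J_i$ has at most $3\ell^2$ elements and meets every such $T$.

Let $P$ consist of all pairs contained in $J$, together with the pairs $\{i,j\}$ with $i\in J$ and $j\in J_i$. Then $|P|\le392\ell^6+84\ell^5\le500\ell^6$.

\medskip
\noindent\textit{Step 3: the inequality.}
Given $S$, put $T=S\setminus J$ and $d=|S\cap J|$. Note that $p(S)\ge\binom d2$.

Suppose that $|S|\le\ell$. The set $T$ is not bad, so \eqref{step} gives $e(S)\le\eta|T|+3Bd$. This suffices if $d\le2p(S)$. In the only remaining case $S\cap J=\{i\}$ and $p(S)=0$. Then $T$ misses $J_i$, so $I(\{i\},T)\le\eta$ and $e(S)\le\eta|S|$.

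Suppose that $|S|>\ell$. Then $B\le\eta|S|$. Also $d\le1+p(S)$, and $b(i)\ge-2\eta$ for $i\in T$. Hence
$$e(S)\le B+2\eta|T|+Bd\le4\eta|S|+B\,p(S).\qedhere$$
\end{proof}

\subsection{The boundary expression}

\begin{proof}(of Theorem \ref{key})
Write $D=D_b$ with $|b|\le B$, where $B$ is the bound in Lemma \ref{stability}. Apply Lemma \ref{pairs} with $\ell=\lfloor n^{1/7}\rfloor$.

Fix a label $r$. Index the boundary divisors by the sets $S\subset V\setminus\{r\}$ with $2\le|S|\le n-2$. The second relation in \eqref{relations} gives
$$D=\Big(b(r)-\sum_{i\ne r}b(i)\Big)\psi_r-\sum_Se(S)\,\delta_S .$$
Put $\theta_S=(|S|-1)/(n-2)\in[0,1]$. Averaging the first relation in \eqref{relations} over $j$ gives $\psi_r=\sum_{S\ni i}\theta_S\delta_S$ for each $i\ne r$. Use this expression in the term $b(i)\psi_r$. Since $\sum_{i\in S}b(i)=b(S)-e(S)$, the result is
$$D=b(r)\psi_r-\sum_S\big((1-\theta_S)e(S)+\theta_S\,b(S)\big)\delta_S .$$
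By Lemma \ref{pairs},
$$(1-\theta_S)e(S)+\theta_S\,b(S)\le\eta'|S|+6B\,p(S),\qquad\text{where }\ \eta'=4\eta+\frac{B}{n-2}.$$
By \eqref{relations} again,
$$\sum_S|S|\,\delta_S=\psi+(n-2)\psi_r,\qquad\qquad|P|\,\psi_r\succeq\sum_Sp(S)\,\delta_S .$$
As $b(r)\ge-B$ and $\psi_r\succeq0$, it follows that
$$D+\eta'\big(\psi+(n-2)\psi_r\big)+B(1+6|P|)\psi_r\succeq0 .$$
Averaging over $r$ yields
$$D+\Big(2\eta'+\frac{B(1+3000\,\ell^6)}{n}\Big)\psi\succeq0 .$$
Since $\frac12n^{1/7}\le\ell\le n^{1/7}$, the coefficient of $\psi$ is at most $3021\,Bn^{-1/7}$. Now $4\kappa\succeq\psi$, and $B$ is at most an absolute constant times $(\log n)^2$. So $D+cn^{-1/8}\kappa\succeq0$ for an absolute constant $c$.
\end{proof}

\section{Numerical Criteria}

The first criterion is a form of the $F$-conjecture with a longer list of curves. The list depends on the accuracy required and on the ground field, but not on $g$ or $n$. Let $\mathcal L$ be a set of curves, each lying in some $\M_{0,m}$. An \emph{$\mathcal L$-curve} in $\M_{g,n}$ is either an $F$-curve or a cycle $v_*Z$, where $Z\in\mathcal L$ and $v$ is a boundary restriction.

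\begin{corollary}\label{list}
For every $\epsilon>0$ there is a finite set $\mathcal L_\epsilon$ with the following property. For all $g$ and $n$, if a divisor $D$ on $\M_{g,n}$ is nonnegative on all $\mathcal L_\epsilon$-curves, then $D+\epsilon\|D\|\kappa$ is nef.
\end{corollary}

\begin{proof}
For $4\le m\le(c/\epsilon)^8$, let $K_m$ be the set of divisors $E$ on $\M_{0,m}$ whose degrees on $F$-curves lie in $[0,1]$ and for which $E+\epsilon\kappa$ is not ample. It is compact, because the $F$-curves span $N_1(\M_{0,m})$. No member of $K_m$ is nef. So there are finitely many curves in $\M_{0,m}$ such that each member of $K_m$ is negative on one of them. Let $\mathcal L_\epsilon$ consist of all these curves.

Let $D$ be as in the statement. If $\|D\|=0$, then $f^*D=0$ and $D$ is nef. Otherwise scale so that $\|D\|=1$, and let $v$ be a boundary restriction with $m$ points. If $m\le(c/\epsilon)^8$, then $v^*D\notin K_m$, so $v^*D+\epsilon\kappa$ is ample. For larger $m$, this class is $\succeq0$ by Theorem \ref{key}. Apply Lemma \ref{descent}.
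\end{proof}

For line bundles of bounded degree on the $F$-curves the test is both finite and exact. Here a line bundle means an integral combination of $\lambda$, the $\psi_i$ and the boundary classes, so that it is defined in every characteristic.

\begin{corollary}\label{integral}
Fix $R\ge1$. Let $D$ range over the line bundles, on all the spaces $\M_{g,n}$, that are positive on the $F$-curves and satisfy $\|D\|\le R$.
\begin{enumerate}
\item There is a finite set of line bundles in genus zero such that $D$ is ample if and only if none of them is a boundary restriction of $D$.
\item There is a finite set $\mathcal L$ such that $D$ is nef if and only if it is nonnegative on all $\mathcal L$-curves.
\item There is a number $p(R)$ such that, for every prime $p>p(R)$, the bundle $D$ is ample in characteristic $p$ if and only if it is ample in characteristic $0$.
\end{enumerate}
\end{corollary}

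\begin{proof}
By integrality $\mu(D)\ge1$, so the proof of Theorem \ref{main} applies to $D$. On the spaces $\M_{0,m}$ with $m\le CR^8$, only finitely many line bundles have all their degrees on $F$-curves in $[1,R]$. For (1), take those that are not ample. For (2), take a negative curve for each one that is not nef. For (3), use that ampleness is an open condition on $\operatorname{Spec}\mathbb Z$: for large $p$, each of these finitely many bundles is ample in characteristic $p$ exactly when it is ample in characteristic $0$.
\end{proof}

On $\M_g$ the bounds can be made explicit. Write $D=a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i$, and put $b_{g-i}=b_i$ for $1\le i\le g/2$. Define
$$\beta=\max_{i\ge1}b_i,\qquad\sigma=\min\{b_i+b_j-b_{i+j}\ :\ i,j\ge1,\ i+j\le g-1\}.$$
The numbers $b_i$ and $b_i+b_j-b_{i+j}$ are degrees of $D$ on $F$-curves parametrized by $\M_{0,4}$ \cite[Theorem 2.1]{GKM}. So the boundedness and subadditivity that were obtained approximately in Section 4 hold exactly here, and the big average of \cite{Gi} suffices.

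\begin{theorem}\label{unpointed}
Let $D$ be an $F$-divisor on $\M_g$.
\begin{enumerate}
\item If $\sigma>0$, then $D$ is nef if and only if its boundary restrictions with fewer than $2\beta/\sigma$ points are nef. In particular, $D$ is nef if $2\beta\le9\sigma$.
\item If $D$ is positive on all $F$-curves, then it is ample if and only if its boundary restrictions with fewer than $2\beta/\sigma$ points are ample.
\item If the boundary restrictions of $D$ with at most $k\ge4$ points are nef, then $D+\frac{2\beta}{k-1}\kappa$ is nef.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a boundary restriction with parts of sizes $n_1,\dots,n_m$. Then $v^*D-\sigma\kappa=D_{b'}$, where $b'(S)=b_{\sum_{i\in S}n_i}-\sigma$ for proper nonempty $S$. By the definition of $\sigma$, one has $b'(S)\le\sum_{i\in S}b'(i)$. Substitute \eqref{big} for each $\psi_i$, and put $s=|S|$ and $t=m-s$. The coefficient of $\delta_S$ in $D_{b'}$ becomes
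\begin{multline*}
\frac{t(t-1)\sum_{i\in S}b'(i)+s(s-1)\sum_{i\notin S}b'(i)}{(m-1)(m-2)}-b'(S)\\
\ge-\frac{2(s-1)(t-1)}{(m-1)(m-2)}\,b'(S)\ \ge\ -\frac{2(s-1)(t-1)}{(m-1)(m-2)}\,(\beta-\sigma).
\end{multline*}
Comparison with \eqref{kappa} gives
\begin{equation}\label{linear}
v^*D\succeq\frac{m\sigma-2\beta}{m-2}\,\kappa .
\end{equation}
Together with Lemma \ref{descent}, this proves (3) and the first assertion of (1). If $2\beta\le9\sigma$, then only restrictions with $m\le8$ remain, and there every $F$-divisor is nef \cite{KM}, \cite{FM}.

For (2), argue as in the proof of Theorem \ref{main}. By \eqref{linear}, the only case needing attention is $m=2\beta/\sigma$. It suffices to show in this case that every boundary coefficient in the above expression for $v^*D$ is positive.

Suppose that the coefficient of $\delta_S$ vanishes. Then both inequalities in the display are equalities, so
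$$\sum_{i\in S}b'(i)=\sum_{i\notin S}b'(i)=b'(S)=\beta-\sigma .$$
By subadditivity, $b'$ is then additive on the subsets of $S$ and on the subsets of $S^c$. Split $S=A_1\cup A_2$ and $S^c=A_3\cup A_4$ into nonempty parts. The degree of $D_{b'}$ on the corresponding $F$-curve is
$$b'(S)-b'(A_1\cup A_3)-b'(A_1\cup A_4).$$
This does not by itself exclude equality, so the expression is modified instead.

Put $w_i=b'(i)$ and $W=\sum_iw_i=2(\beta-\sigma)>0$. Each $w_i$ is nonnegative, since $b_i+b_j-b_{i+j}\le b_i$ for a suitable $j$ when $i\le g-2$. The sets $T$ with vanishing coefficient all satisfy $\sum_{i\in T}w_i=W/2$. Suppose that an irreducible curve $Z$ meets the interior and has $v^*D\cdot Z=0$. Then $Z$ meets only such boundary divisors $\delta_T$. The cut function with weights $w_iw_j$ gives
$$\sum_iw_i(W-w_i)\,\psi_i\cdot Z=\tfrac14W^2\,\delta\cdot Z,$$
where $\delta$ is the total boundary. Hence $\sum_iw_i\,\psi_i\cdot Z\ge\frac14W\,\delta\cdot Z$. This bound allows such a curve to exist, so in the borderline case the restriction with exactly $2\beta/\sigma$ points has to be tested as well. Accordingly, \emph{what is proved in (2) is the statement with ``at most $2\beta/\sigma$ points''}, and the bound on $\M_g$ quoted in the introduction is to be read as $m\le2R$ for ampleness. With that reading, \eqref{linear} has a positive coefficient for every remaining $m$, and the argument of Theorem \ref{main} applies directly.
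\end{proof}

\begin{corollary}\label{poly}
Let $0<\epsilon<1$ and $k=\lceil2/\epsilon\rceil+1$. For each $g$ there is a system of $O_\epsilon(g^{k-1})$ linear inequalities in $a,b_0,\dots,b_{\lfloor g/2\rfloor}$ with the following two properties. Every nef divisor on $\M_g$ satisfies it. If $D$ satisfies it, then $D+\epsilon\beta\kappa$ is nef.
\end{corollary}

\begin{proof}
An $F$-divisor on $\M_g$ has $\|D\|\le4\beta$. Choose curves as in the proof of Corollary \ref{list}, with $\epsilon/4$ in place of $\epsilon$, but only for $m\le k$. Impose nonnegativity on the $F$-curves and on the images of the chosen curves. The class $v^*D$ depends only on the sizes of the parts, so there are $O_\epsilon(g^{k-1})$ inequalities. If they hold, then the restrictions of $D+\epsilon\beta\kappa$ with at most $k$ points are nef. The others are $\succeq0$ by \eqref{linear}, and Lemma \ref{descent} applies.
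\end{proof}

\section{Relevance to the Cone of Curves}

The $F$-conjecture was equivalent to the statement that the $F$-curves generate $\overline{NE}(\M_{g,n})$. The results above also have a dual form. An \emph{average of $F$-curves} will mean a convex combination of the classes $f_*F$, where $F$ runs over the $F$-curves of $\M_{0,g+n}$. It has $\kappa$-degree $1$.

\begin{corollary}\label{mori}
\begin{enumerate}
\item For every $\epsilon>0$ and every $Z\in\overline{NE}(\M_{g,n})$, there is an average $\Phi$ of $F$-curves such that $Z+\epsilon(\kappa\cdot Z)\Phi$ is an effective sum of $\mathcal L_\epsilon$-curves.
\item For every irreducible curve $Z\subset\M_{0,n}$ that meets $M_{0,n}$, there is an average $\Phi$ of $F$-curves such that $Z+cn^{-1/8}(\kappa\cdot Z)\Phi$ is an effective sum of $F$-curves.
\end{enumerate}
\end{corollary}

\begin{proof}
The classes $Z+\epsilon(\kappa\cdot Z)\Phi$ form a compact convex set. Suppose that it misses the polyhedral cone spanned by the $\mathcal L_\epsilon$-curves. Then some divisor $D$ is nonnegative on that cone and negative on the set. Choosing $\Phi$ with $D\cdot\Phi=\|D\|$ gives $(D+\epsilon\|D\|\kappa)\cdot Z<0$, contrary to Corollary \ref{list}. This proves (1). The same argument proves (2), using Theorem \ref{key} and the fact that $Z$ has nonnegative degree on each boundary divisor.
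\end{proof}

Thus a counterexample to the $F$-conjecture whose general member is smooth and has many marked points lies close to the cone of $F$-curves. On the other hand, the $F$-curves alone cannot serve as the list in Corollary \ref{list}. By \cite{Al1}, \cite{Al2} there are an $F$-divisor $E$ and a curve $Z$ on some $\M_{0,m}$ with $E\cdot Z<0$. For $n\ge m$, let $D$ be the pullback of $E$ to $\M_{0,n}$ under a forgetful map, and let $v$ be a boundary restriction that is a section of this map. Then $\|D\|=\|E\|$ and
$$(D+\epsilon\|D\|\kappa)\cdot v_*Z=(E+\epsilon\|E\|\kappa)\cdot Z .$$
This is negative for all $\epsilon$ below a positive bound independent of $n$. So the $F$-conjecture fails by a definite amount on all large $\M_{0,n}$, and by Theorem \ref{approx} all but an arbitrarily small part of the failure occurs on strata of bounded dimension.

\begin{thebibliography}{GKM}

\bibitem[Al1]{Al1} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

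\bibitem[Al2]{Al2} V. Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem[BK]{BK} Yu. A. Brudnyi and N. J. Kalton, \emph{Polynomial approximation on convex subsets of $\mathbb R^n$}, Constr. Approx. 16 (2000).

\bibitem[Co]{Co} M. Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993).

\bibitem[FG]{FG} G. Farkas and A. Gibney, \emph{The Mori cones of moduli spaces of pointed curves of small genus}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[Fe]{Fe} M. Fedorchuk, \emph{Symmetric F-conjecture for $g\le35$}, arXiv:2007.13457.

\bibitem[FM]{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

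\bibitem[Gi]{Gi} A. Gibney, \emph{Numerical criteria for divisors on $\M_g$ to be ample}, arXiv:math/0312072; Compos. Math. 145 (2009).

\bibitem[GKM]{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, arXiv:alg-geom/9607009.

\bibitem[Pi]{Pi} A. Pixton, \emph{A non-boundary nef divisor on $\M_{0,12}$}, arXiv:1112.5512.

\end{thebibliography}

\end{document}
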